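\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Eb}{\bar{\mathbb{E}}}
\newcommand{\Pb}{\bar{\mathbb{P}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\vb}{\bar v}
\newcommand{\eps}{\varepsilon}
\newcommand{\bib}{\par\noindent\hangindent=3em\hangafter=1 }

\title{\sc Undiscounted Bandit Games\\ with Arbitrary Priors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We characterize the Markov equilibria, symmetric or not, of undiscounted experimentation games with L\'evy bandits and background information. Strategies need only be measurable, and deviations may depend on the entire history. With finitely many states, the equilibria are exactly the profiles that solve an explicit static game at almost every belief. For any prior with a finite mean, these are exactly the profiles that have sublinear regret and withstand temporary deviations. The strategy of Keller and Rady (2020) gives the only symmetric one, even without background information. For permanent deviations, evaluated by the catching-up criterion, we obtain a necessary and sufficient condition whenever the Bayes risk falls at least as fast as the inverse of the sample size. With normal or gamma priors, all strategies have infinite regret and no symmetric catching-up equilibrium exists, but an asymmetric one in cut-off strategies does.

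\medskip\noindent
{\em JEL} {\sc Classification Numbers:} C73, D83.
\end{abstract}

\section{Introduction}

We study a continuous-time game in which several players operate identical two-armed bandits, observe one another, and do not discount. One arm is safe. The other pays according to a L\'evy process whose law is unknown. Keller and Rady (2020) prove that this game has a unique symmetric Markov perfect equilibrium, $\kappa^\dagger$, and compute it. They assume finitely many states of the world, a free background signal, and strategies that are Lipschitz continuous in the belief. The last assumption excludes asymmetric equilibria. They also state an extension to Brownian payoffs with a normal prior and to Poisson payoffs with a gamma prior, but omit its verification.

We allow any prior with a finite mean on a dominated family of L\'evy laws, all measurable Markov strategies, and all history-dependent deviations. There are three main findings.

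First, with finitely many states we find \emph{all} Markov perfect equilibria. Associate with each belief the static game in which every player minimizes her regret per unit of information generated. A profile is an equilibrium if and only if it selects a Nash equilibrium of this game at almost every belief. We call such a profile \emph{pointwise Nash}. The same characterization holds for every prior under which total regret can be finite, which is the whole domain of the strong long-run average criterion.

Second, for every prior, the pointwise Nash profiles are precisely those under which regret is sublinear and no temporary deviation produces a lasting gain. We call these \emph{local equilibria}. The strategy $\kappa^\dagger$ gives the unique symmetric one, and this remains true without a background signal (Proposition \ref{p:main} and Corollary \ref{c:sym}).

Third, we ask whether $\kappa^\dagger$ also withstands permanent deviations for every prior. It does not. Let $\delta(u)$ be the expected loss from choosing an arm on the basis of a sample of length $u$. If $u\delta(u)$ is bounded, a pointwise Nash profile is an equilibrium under the catching-up criterion if and only if it satisfies a transversality condition (Proposition \ref{p:trans}). The condition is automatic when $u\delta(u)\to0$. For normal and gamma priors, however, $u\delta(u)$ has a positive limit. Every strategy then has the payoff $-\infty$ under the strong long-run average criterion, so the extension stated by Keller and Rady (2020) needs a different criterion. It is true for local equilibrium and false for catching-up equilibrium: every symmetric profile is overtaken by some deviation, while an asymmetric cut-off profile is an equilibrium. If the prior density has a power singularity at the safe payoff, there is no catching-up equilibrium at all (Proposition \ref{p:tri}).

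All these results rest on a change of time. When time is measured by the amount of information produced so far, the law of the belief process does not depend on the players' actions. The players only determine how quickly a given path of beliefs is traversed. This makes discontinuous strategies harmless, and lets us compare two strategies along the same path without a value function.

The closest earlier work besides Keller and Rady (2020) is Bolton and Harris (2000), the undiscounted companion of Bolton and Harris (1999). The static game and the incentive to experiment are theirs, and they find all Markov equilibria for two states and Brownian payoffs. Jagadeesan, Jordan and Haghtalab (2022) apply that two-state result. Keller, Rady and Cripps (2005) construct asymmetric Markov equilibria, and H\"orner, Klein and Rady (2022) non-Markovian ones, in discounted games with two states.

Random time changes are a classical way to construct Markov processes (Ethier and Kurtz, 1986, Chapter 6). Keller and Rady (2020) use them for constant actions, and Moscarini and Smith (2001) and Ekstr\"om and Karatzas (2021) study single agents who control the speed of learning. The catching-up criterion and its weaker variant come from growth theory (Gale, 1967; Brock, 1970), and testing a plan against temporary deviations is in the spirit of Halkin (1974). That smooth priors lead to unbounded Bayesian regret in ordinary bandit problems is known from Lai (1987).

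Section \ref{s:game} describes the game, and Section \ref{s:clock} the change of time. Section \ref{s:eq} characterizes equilibria. Section \ref{s:cont} treats permanent deviations when regret is unbounded, and Section \ref{s:concl} concludes. The longer proofs are in the appendix.

\section{The Experimentation Game}\label{s:game}

There are $N\ge1$ players. At each date $t\ge0$, player $n$ devotes a share $k_{n,t}\in[0,1]$ of her resource to her risky arm and the rest to a safe arm with flow payoff $s>0$. The background signal is a further copy of the risky arm, run at the constant intensity $k_{0,t}=k_0\ge0$. We write $\vb=k_0+N$ for the largest possible total intensity.

To describe the risky arm, fix a reference probability $\Pb$ under which $X$ is a L\'evy process with Brownian part $\sigma W$, where $\sigma\ge0$, and jump measure $J$. Its L\'evy measure $\bar\nu$ may be infinite. The state $\theta$ lies in a standard Borel space $\Theta$. In state $\theta$, the Wiener process $W$ acquires the drift $\beta_\theta$ (zero if $\sigma=0$) and the L\'evy measure becomes $g_\theta\bar\nu$. Here $\beta$ and $g\ge0$ are jointly measurable and $\int(\sqrt{g_\theta}-1)^2d\bar\nu<\infty$. The likelihood of state $\theta$ is thus the stochastic exponential
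\begin{equation}\label{e:L}
L^\theta=\mathcal E\Big(\beta_\theta W+\int_0^\cdot\!\!\int(g_\theta(h)-1)\,[J(du,dh)-du\,\bar\nu(dh)]\Big),
\end{equation}
which is a $\Pb$-martingale. We assume that $X_1$ has a finite mean $\mu_\theta$ in state $\theta$. All specifications in Keller and Rady (2020) are of this form. For their finite state space, let $\bar\nu$ be the sum of the state-contingent L\'evy measures.

A \emph{belief} is a probability measure $p$ on $\Theta$ with $\int|\mu_\theta|\,p(d\theta)<\infty$. The prior $\pi$ is an arbitrary belief. Put
\[
a(p)=\int(\mu_\theta-s)^+p(d\theta),\qquad b(p)=\int(s-\mu_\theta)^+p(d\theta),\qquad \phi=\min\{a,b\}.
\]
The expected flow payoff is $s+a$ under full information and $s+a-b$ on the risky arm. The action $k$ therefore falls short of the full-information payoff by
\[
r(p,k)=(1-k)\,a(p)+k\,b(p)\ \ge\ \phi(p).
\]

We use the weak formulation of stochastic control. A \emph{play} is a filtered probability space $(\Omega,(\F_t),\Pb)$, satisfying the usual conditions, with progressively measurable allocations $k_{n,t}$ and observations $(W^n,J^n)$ for $n=0,\dots,N$. The $W^n$ are orthogonal continuous local martingales, starting at zero, with $d\langle W^n\rangle_t=k_{n,t}\,dt$. The $J^n$ are jump measures with compensators $k_{n,t}\,dt\,\bar\nu(dh)$ and no common jump times. The likelihood of state $\theta$ is given by \eqref{e:L} with $W$ and the compensated jump measure replaced by their sums over the $N+1$ arms. By Girsanov's theorem (Jacod and Shiryaev, 2003, Section III.3), reweighting by this likelihood makes arm $n$ behave as in state $\theta$, run at the speed $k_{n,t}$. The filtration may contain randomization devices.

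Bayes' rule gives the posterior $\pi_t$. We write $\E$ for expectations under the actual probability, whose density at each finite date is the prior average of the likelihoods.\footnote{Likelihoods are taken jointly measurable in $\theta$ (Stricker and Yor, 1978). Where their average vanishes, an event of actual probability zero, the belief is sent to a cemetery point at which $a=b=0$ and all strategies prescribe the safe arm. Expected integrals over an infinite horizon are monotone limits. Allocations enter only through time integrals, so left limits of beliefs need no separate treatment.} Player $n$'s \emph{regret} is
\[
R_n(T)=\E\int_0^T r(\pi_t,k_{n,t})\,dt\ \le\ T\,[a(\pi)+b(\pi)].
\]
Her payoff under the strong long-run average criterion is $-R_n(\infty)$.

A \emph{Markov strategy} is a measurable map $\kappa_n$ from beliefs to $[0,1]$. Player $n$ \emph{follows} it if, almost surely, $k_{n,t}=\kappa_n(\pi_t)$ for almost all $t$. An \emph{outcome} of the profile $\kappa=(\kappa_1,\dots,\kappa_N)$ is a play in which all players follow $\kappa$. A \emph{deviation} by player $n$ is any play in which all the others do. It is \emph{temporary} if she also follows $\kappa_n$ after some deterministic date. From now on, $R_n$ refers to the outcome, and hats mark the objects belonging to a deviation.

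The profile $\kappa$ is a \emph{catching-up equilibrium} if
\begin{equation}\label{e:cu}
\limsup_{T\to\infty}\,[R_n(T)-\hat R_n(T)]\le0
\end{equation}
for every player $n$ and each of her deviations. Whenever she can achieve finite total regret, this says exactly that she maximizes the strong long-run average criterion. The profile is a \emph{local equilibrium} if $R_n(T)/T\to0$ for all $n$ and \eqref{e:cu} holds for all temporary deviations. A deviation \emph{overtakes} $\kappa$ if even the lower limit of the difference in \eqref{e:cu} is positive.

These notions refer to a given prior. A profile is \emph{Markov perfect} on a family of beliefs that is closed under updating, such as a simplex or the normal distributions, if it is an equilibrium from every prior in the family.

\section{The Information Clock}\label{s:clock}

Let $\Pi_u$ be the posterior of someone who starts from $\pi$ and watches a single risky arm for $u$ units of time, so that $\Pi_u(d\theta)\propto L^\theta_u\,\pi(d\theta)$. In a play, the information produced by date $t$ is
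\[
U_t=\int_0^t\sum_{n=0}^Nk_{n,t'}\,dt'\ \in\ [k_0t,\vb t].
\]
The following lemma, proved in the appendix, says that observing all arms amounts to observing one arm on this clock.

\begin{lemma}\label{l:clock}
{\rm(a)} After an enlargement of the probability space if necessary, every play carries a filtration $(\G_u)$ and a pair $(W,J)$ that has the reference law relative to it, such that $U_t$ is a stopping time, $\F_t\subseteq\G_{U_t}$, and the likelihood at date $t$ is $L^\theta_{U_t}$. In particular, $\pi_t=\Pi_{U_t}$.

{\rm(b)} Conversely, let $k_1(u),\dots,k_N(u)\in[0,1]$ be progressively measurable in the filtration of $(W,J)$. Put $v=k_0+\sum_{n\ge1}k_n$ and $A(u)=\int_0^udw/v(w)$. Suppose that, for some stopping time $\zeta\le\infty$, we have $v>0$ and $A<\infty$ on $[0,\zeta[$, and $v=0$ on $[\zeta,\infty[$. Then there is a play with $U_t=\inf\{u:A(u)>t\}$, $k_{n,t}=k_n(U_t)$ and $\pi_t=\Pi_{U_t}$.
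\end{lemma}

For a Markov profile $\kappa$, define the functions of the belief
\[
v=k_0+\sum_{n=1}^N\kappa_n,\qquad x_n=v-\kappa_n,\qquad c_n=\frac{r(\cdot,\kappa_n)}{v}.
\]
Thus $v$ is the speed of learning, $x_n$ the part of it that player $n$ gets for free, and $c_n$ her regret per unit of information. The date at which information reaches $u$ is $A(u)=\int_0^udw/v(\Pi_w)$.

If $k_0>0$, we put $\zeta=\infty$ and place no restriction on $\kappa$. If $k_0=0$, the clock can stop. We then put $\zeta=\inf\{u:a(\Pi_u)=0\}$. The nonnegative martingale $a(\Pi_u)$ stays at zero from $\zeta$ on, so information has no further value. In this case we consider only \emph{admissible} profiles: those for which $v>0$ exactly where $a>0$, and $A<\infty$ on $[0,\zeta[$. Where $v=0$ there is no regret, and we set $c_n=0$. Deviations remain unrestricted.

By Lemma \ref{l:clock}(b), $\kappa$ has an outcome. In any outcome, $dU_t=v(\Pi_{U_t})\,dt$. Hence $U$ never exceeds $\zeta$, and a change of variables gives $A(U_t)=t$ as long as $U_t<\zeta$. It follows that
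\begin{equation}\label{e:R}
U_t=\inf\{u:A(u)>t\},\qquad R_n(T)=\E\int_0^{U_T}c_n(\Pi_u)\,du .
\end{equation}
So all outcomes have the same law of beliefs and the same regrets. Moreover, $U$ is a functional of $\Pi$. We can therefore evaluate \eqref{e:R} on the probability space of any deviation, using that deviation's own process $\Pi$, and we always do so. In integrals over information time, functions of the belief are understood to be evaluated at $\Pi$.

As the minimum of two martingales, $\phi_u=\phi(\Pi_u)$ is a supermartingale. Its mean is the \emph{Bayes risk} $\delta(u)=\E\,\phi_u$. Let $\tilde a_u$, $\tilde b_u$ and $\tilde\phi_u$ be the values of $a$, $b$ and $\phi$ at the unnormalized posterior $L^\theta_u\pi(d\theta)$, so that $\delta(u)=\Eb\,\tilde\phi_u$.

\begin{lemma}\label{l:risk}
{\rm(a)} $\delta(u)$ decreases to zero. {\rm(b)} If $\Theta$ is finite, it does so exponentially fast, uniformly in $\pi$. {\rm(c)} If $\int_0^\infty\delta(u)\,du=\infty$, every play has infinite total regret. If the integral is finite and $k_0>0$, each player can achieve finite total regret against any Markov strategies.
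\end{lemma}

\begin{proof}
(a) The Bayes risk is at most the expected loss from choosing the risky arm if and only if $X_u>su$. This tends to zero by the law of large numbers and dominated convergence.

(b) We have $\Eb(L^\theta_uL^{\theta'}_u)^{1/2}=e^{-H_{\theta\theta'}u}$, where
$H_{\theta\theta'}=\frac18(\beta_\theta-\beta_{\theta'})^2+\frac12\int(\sqrt{g_\theta}-\sqrt{g_{\theta'}})^2d\bar\nu$
is positive if $\mu_\theta\ne\mu_{\theta'}$. Since $\tilde\phi_u\le(\tilde a_u\tilde b_u)^{1/2}$,
\[
\delta(u)\le\sum_{\mu_\theta>s>\mu_{\theta'}}\sqrt{(\mu_\theta-s)(s-\mu_{\theta'})}\;e^{-H_{\theta\theta'}u}.
\]

(c) Optional sampling gives $\delta(\vb t)\le\E\,\phi(\pi_t)\le\delta(k_0t)$ in any play. Flow regret is at least $\phi$, and myopic play attains this bound.
\end{proof}

Parts (b) and (c) replace the finiteness argument of Keller and Rady (2020).\footnote{That argument is given for two states and uses an inequality, Lemma A.1 of the arXiv version, that fails for $y=-x\to\infty$.}

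\section{Markov Perfect Equilibria}\label{s:eq}

Formula \eqref{e:R} suggests that each player should minimize her regret per unit of information. Let
\[
D_n=a-x_n(b-a).
\]
Multiplying out shows that, wherever $v>0$,
\begin{equation}\label{e:id}
r(\cdot,k)-(x_n+k)\,c_n=\frac{(\kappa_n-k)D_n}{v}\qquad\text{for all }k\in[0,1].
\end{equation}
Accordingly, we call $\kappa(p)$ a \emph{static equilibrium} if, for all $n$,
\begin{equation}\label{e:static}
\kappa_n(p)=1\ \text{ when }D_n(p)>0,\qquad \kappa_n(p)=0\ \text{ when }D_n(p)<0.
\end{equation}
A set $S$ of beliefs is \emph{negligible} if $\E\int_0^\infty\ind\{\Pi_u\in S\}\,du=0$. This notion depends on the prior but not on the strategies. The profile is \emph{pointwise Nash} if \eqref{e:static} holds outside a negligible set.

The static equilibria are easily listed. Define the incentive to experiment by $I=0$ if $a=0$, by $I=a/(b-a)$ if $0<a<b$, and by $I=\infty$ otherwise. For $a>0$, $D_n$ has the sign of $I-x_n$. So everybody plays safe if $I<k_0$, and everybody plays risky if $I>k_0+N-1$. In between, a player with an interior action has $x_n=I$, so all such players use the same action. The static equilibria are then of two kinds:
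\begin{itemize}
\item $i$ players choose 1 and the rest 0, where $I-k_0\le i\le I-k_0+1$;
\item $i$ players choose 1, another $j\ge1$ choose $\xi\in\,]0,1[$ and the rest 0, where
\begin{equation}\label{e:mixed}
i+(j-1)\xi=I-k_0 .
\end{equation}
\end{itemize}
Two profiles that satisfy \eqref{e:static} at all beliefs are the cut-off profile and, for $N\ge2$, the symmetric profile of Keller and Rady (2020):
\[
\kappa^{\rm cut}_n=\ind\{I>k_0+n-1\},\qquad\kappa^\dagger=\min\Big\{1,\frac{(I-k_0)^+}{N-1}\Big\}.
\]
The latter is the only symmetric static equilibrium unless $a=b=0$, in which case actions no longer matter. It is admissible when $k_0=0$, because then $v\ge\min\{1,a/b\}$ where $a>0$, and $a/b$ is bounded away from zero on compact subintervals of $[0,\zeta[$.

\begin{prop}\label{p:main}
Let the prior be arbitrary.

{\rm(a)} Every catching-up equilibrium is a local equilibrium, and every local equilibrium is pointwise Nash.

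\noindent
Conversely, let $\kappa$ be pointwise Nash. Suppose that $k_0>0$ and put $\gamma=k_0/(k_0+1)$, or suppose that $\kappa$ is symmetric with $N\ge2$ and put $\gamma=1-1/N$. Then:

{\rm(b)} $\kappa$ is a local equilibrium;

{\rm(c)} every deviation satisfies $\hat R_n(T)\ge R_n(\gamma T)$ for all $T$;

{\rm(d)} $\kappa$ is a catching-up equilibrium if all total regrets are finite, or if $k_0>0$ and $u\delta(u)\to0$.
\end{prop}

\begin{proof}
(a) Consider the deviation that, at information time $u$, chooses 1 if $a>b$ and $1/(1+u)$ otherwise. It has $\hat U_t\ge u_t=\sqrt{1+2t}-1$. Its expected flow regret is therefore at most $\delta(u_t)+b(\pi)/(1+u_t)$, which tends to zero. So a catching-up equilibrium has $R_n(T)/T\to0$ and is a local equilibrium.

Suppose next that player $n$ violates \eqref{e:static} on a set that is not negligible. Let $k^*$ be 1, 0 or $\kappa_n$ according as $D_n$ is positive, negative or zero. Violations occur only before $\zeta$, and $U_h\uparrow\zeta$ as $h\to\infty$. We can thus choose $h$ such that, with positive probability, they occupy a positive amount of information time before $U_h$.

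Let the player use $\hat k=(\kappa_n+k^*)/2$ for $u<U_h$ and $\kappa_n$ afterwards. Then $\hat v\ge v/2$, so $|1/\hat v-1/v|\le1/v$, and hence $|\hat A-A|\le A(U_h)\le h$ on $[0,\zeta[$. Lemma \ref{l:clock}(b) yields a deviation with $\hat U_{2h}\ge U_h$, so it is temporary, and with $\hat U_T\le U_{T+h}$. By \eqref{e:id}, its regret per unit of information never exceeds $c_n$, and is strictly lower at each violation before $U_h$. There is thus an $\eps>0$ such that
\begin{equation}\label{e:temp}
\hat R_n(T)\le R_n(T+h)-\eps\qquad\text{for all }T\ge2h.
\end{equation}
If $R_n(T)/T\to0$, then $\liminf_T[R_n(T+h)-R_n(T)]=0$, and \eqref{e:temp} contradicts \eqref{e:cu}. So $\kappa$ is not a local equilibrium.

(c) Under either hypothesis, $x_n\ge\gamma v$. Take any deviation, with speed $\hat v_t=x_n(\hat\pi_t)+\hat k_{n,t}$. By \eqref{e:id} and \eqref{e:static}, its flow regret is at least $c_n(\hat\pi_t)\hat v_t$ for almost all $t$. The negligible set causes no difficulty here, because $\hat v_t=0$ for almost all $t$ at which $\hat U_t$ lies in a given Lebesgue null set. Therefore
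\begin{equation}\label{e:lower}
\hat R_n(T)\ge\E\int_0^{\hat U_T}c_n\,du.
\end{equation}
If $\hat U_T<\zeta$, a change of variables gives
\begin{equation}\label{e:A}
A(\hat U_T)=\int_0^T\frac{\hat v_t}{v(\hat\pi_t)}\,dt\ \ge\ \gamma T,
\end{equation}
so $\hat U_T\ge U_{\gamma T}$. If $\hat U_T\ge\zeta$, this inequality is trivial. Now compare \eqref{e:lower} with \eqref{e:R}.

(b) If the deviation ends at date $h$, the integrand in \eqref{e:A} equals 1 after $h$. The same argument then gives $\hat R_n(T)\ge R_n(T-h)$. It suffices, therefore, to show that the expected flow regret in the outcome tends to zero.

At a static equilibrium, \eqref{e:id} with $k=0$ and $k=1$ yields $a\ge x_nc_n$ and $b\ge(x_n+1)c_n$. Hence
\begin{equation}\label{e:flow}
r(\cdot,\kappa_n)=vc_n\le\phi/\gamma .
\end{equation}
We also have $\phi\le vb$. This is clear if $v\ge1$. If $v<1$, then $\kappa_n<1$, so $D_n\le0$ and $a\le x_nb\le vb$. As $\E\,\phi(\pi_t)$ is nonincreasing, we obtain for every $u$ that
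\[
T\,\E\,\phi(\pi_T)\le\E\int_0^T\ind\{U_t<u\}\,b(\pi_t)\,dU_t+\int_0^T\E\,\phi_{U_t\vee u}\,dt\le u\,b(\pi)+T\delta(u).
\]
Divide by $T$, let $T\to\infty$, and then let $u\to\infty$. This shows that $\E\,\phi(\pi_T)\to0$, and \eqref{e:flow} completes the argument.

(d) By (c), no deviation gains more than $R_n(T)-R_n(\gamma T)$. This tends to zero if $R_n(\infty)<\infty$. If $k_0>0$, it is at most $\gamma^{-1}T\delta(k_0\gamma T)$ by \eqref{e:flow}.
\end{proof}

\begin{cor}\label{c:sym}
Let $N\ge2$. For every prior and every $k_0\ge0$, the common use of $\kappa^\dagger$ is a local equilibrium. Any symmetric local equilibrium agrees with it on $\{a+b>0\}$ outside a negligible set.
\end{cor}

A monotone integrable function $\delta$ satisfies $u\delta(u)\to0$. With Lemma \ref{l:risk}, this gives a complete solution of the game under the strong long-run average criterion.

\begin{cor}\label{c:all}
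Let $k_0>0$ and $\int_0^\infty\delta(u)\,du<\infty$, as is the case whenever $\Theta$ is finite. A Markov profile is an equilibrium under the strong long-run average criterion if and only if it is pointwise Nash. Player $n$'s payoff is then $-\int_0^\infty\E\,c_n(\Pi_u)\,du$, which is finite.
\end{cor}

For finite $\Theta$, then, the Markov perfect equilibria are the measurable selections of static equilibria, up to changes on a set that is negligible from every prior. The cut-off profile is one of them.

The Proposition of Keller and Rady (2020) is a special case.\footnote{Uniqueness must be understood to exclude beliefs with $a=b=0$. These exist only if some $\mu_\theta$ equals $s$.} If a continuous profile violates \eqref{e:static} at $p$, it does so on a neighbourhood of $p$. This neighbourhood is not negligible from the prior $p$, because $\Pi$ is right-continuous. A continuous symmetric equilibrium therefore equals $\kappa^\dagger$ everywhere. Lipschitz deviations suffice to eliminate the other Lipschitz profiles with finite payoffs: moving $\kappa_n$ towards $k^*$ by a small Lipschitz bump around $p$ lowers $c_n$, and hence $R_n(\infty)$.

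The factor $1-1/N$ in Proposition \ref{p:main}(c) cannot be improved. Take $k_0=0$ and the exponential bandits of Keller, Rady and Cripps (2005): there are two states, and the only information comes from jumps that arrive at rate $\lambda$ in the good state and never in the bad one. Let $0<I(\pi)\le N-1$. Under $\kappa^\dagger$, we have $v=NI/(N-1)$ and $c_n=b-a$ until the first jump, and $c_n=0$ afterwards. With $a$ and $b$ evaluated at the prior, this gives
\[
R_n(T)=\int_0^{u(T)}(b-ae^{-\lambda w})\,dw,\qquad\text{where}\quad\frac{N-1}N\int_0^{u(T)}\Big(\frac ba\,e^{\lambda w}-1\Big)dw=T.
\]
Hence $R_n(T)=(b/\lambda)\ln T+\text{const}+o(1)$. A player who plays safe until the first jump leaves $c_n$ unchanged and multiplies the speed by $1-1/N$. So she attains the bound in (c) at every horizon, and her gain converges to $(b/\lambda)\ln[N/(N-1)]>0$. Without background information, therefore, ``local'' cannot be replaced by ``catching-up'' in Corollary \ref{c:sym}. The next section shows that a continuous prior can have the same effect when $k_0>0$.

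\section{Continuous State Spaces and Unbounded Regret}\label{s:cont}

Throughout this section, $k_0>0$.

\subsection{A Transversality Condition}

Let $\kappa$ be pointwise Nash. As in the proof of Proposition \ref{p:main}, outside a negligible set,
\begin{equation}\label{e:c}
\phi/\vb\le c_n\le\phi/k_0.
\end{equation}
The clock of a deviation by player $n$ is now strictly increasing. Let $\hat A$ be its inverse, $\hat k(u)$ her action at date $\hat A(u)$, and $\hat v=x_n+\hat k$. Then
\begin{equation}\label{e:delay}
\hat A(u)-A(u)=\int_0^u\frac{\kappa_n-\hat k}{v\hat v}\,dw .
\end{equation}
By \eqref{e:id}, the deviation raises her regret per unit of information by
\[
e=\frac{(\kappa_n-\hat k)D_n}{v\hat v}\ge0.
\]
Consequently,
\begin{equation}\label{e:dec}
R_n(T)-\hat R_n(T)\le B(T)-\E\int_0^{\hat U_T}e\,du,\qquad B(T)=\E\int_{\hat U_T}^{U_T\vee\hat U_T}c_n\,du,
\end{equation}
with equality if $\hat k\le\kappa_n$ throughout.

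The term $B(T)$ is the regret that she has pushed beyond the horizon by slowing the clock. When total regret is finite, it vanishes in the limit. Otherwise she may be able to keep a fixed amount of regret beyond every horizon. Doing so costs little at beliefs where she experiments although she is almost indifferent. The next result says that this is the only obstacle to equilibrium.

\begin{prop}\label{p:trans}
Suppose that $u\delta(u)$ is bounded. A Markov profile is a catching-up equilibrium if and only if it is pointwise Nash and, for every player $n$,
\begin{equation}\label{e:T}
\lim_{\eta\downarrow0}\ \limsup_{u\to\infty}\ \E\int_u^{2u}\kappa_n\,\phi\,\ind\{D_n\le\eta\phi\}\,dw=0.
\end{equation}
\end{prop}

The proof is in the appendix.

\subsection{Brownian and Poisson Payoffs}\label{s:BP}

Now let the state be the mean $\mu$ itself. Payoffs are either Brownian with drift $\mu$ and volatility $\sigma>0$, or Poisson with intensity $\mu$ and unit jumps. Let $\varsigma^2$ be their variance per unit of time at $\mu=s$, which is $\sigma^2$ and $s$, respectively. Assume that, in a neighbourhood of $s$, the prior has a density $q$ with
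\[
|\mu-s|^{\alpha}q(\mu)\to q_0\in\,]0,\infty[\quad\text{as }\mu\to s,\qquad\text{for some }\alpha<1.
\]
Elsewhere it is arbitrary. Normal and gamma priors have $\alpha=0$.

\begin{prop}\label{p:tri}
{\rm(a)} If $\alpha<0$, the catching-up equilibria are the pointwise Nash profiles, and their total regrets are finite.

{\rm(b)} If $\alpha=0$, then $u\delta(u)\to\varsigma^2q_0/2$, and every play has infinite total regret. The catching-up equilibria are the pointwise Nash profiles for which
\begin{equation}\label{e:pure}
\lim_{u\to\infty}\E\int_u^{2u}\phi\,\ind\{\kappa\notin\{0,1\}^N\}\,dw=0.
\end{equation}
The cut-off profile is one of them. If $N\ge2$, every symmetric Markov profile is overtaken by some deviation.

{\rm(c)} If $\alpha>0$, no Markov profile is a catching-up equilibrium.
\end{prop}

The proof is again in the appendix. Since the normal and gamma families are closed under updating, the cut-off profile is Markov perfect on each of them.

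Part (b) settles the status of $\kappa^\dagger$ in the two examples of Keller and Rady (2020, Section 5). It is the unique symmetric local equilibrium. Its regret is of order $\ln T$ by \eqref{e:flow}, and by Proposition \ref{p:main}(c) no deviation gains more than a constant at any horizon. But a player who plays safe whenever $\kappa^\dagger$ is interior stays ahead by a positive margin at all sufficiently long horizons.

\section{Concluding Remarks}\label{s:concl}

The reduction of an undiscounted bandit game to a family of static games needs neither a finite state space nor continuous strategies nor symmetry. What depends on the prior is whether regret can be postponed indefinitely. For Brownian and Poisson payoffs, this is decided by the prior mass near the safe payoff, and the usual conjugate priors lie exactly on the boundary.

Because Proposition \ref{p:main}(c) holds at every horizon, it also bears on discounted games. At the discount rate $\rho$, total discounted regret is $\int_0^\infty\rho e^{-\rho T}R_n(T)\,dT$. No deviation from a profile covered by that result can therefore gain more than
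\[
\int_0^\infty\big(e^{-\rho t}-e^{-\rho t/\gamma}\big)\,dR_n(t)\ \le\ \rho\,(\gamma^{-1}-1)\int_0^\infty t\,dR_n(t).
\]
With finitely many states and $k_0>0$, this is $O(\rho)$ uniformly in the prior, by \eqref{e:flow} and Lemma \ref{l:risk}(b).

Some questions remain open. We have not classified catching-up equilibria when $u\delta(u)$ is unbounded, except in the setting of Section \ref{s:BP}. Without background information, our characterization covers only symmetric local equilibria. Finally, although deviations are unrestricted, the equilibria themselves are Markovian.

\section*{Appendix}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{lemma}{0}
\renewcommand{\thelemma}{A.\arabic{lemma}}

\subsubsection*{Proof of Lemma \ref{l:clock}}

We work under $\Pb$ and use two standard facts. First, a continuous local martingale with quadratic variation $u$ and a jump measure with compensator $du\,\bar\nu(dh)$ are, relative to their filtration, a Wiener process and an independent Poisson measure (Ikeda and Watanabe, 1989, Section II.6). Second, local martingales, their characteristics and stochastic integrals are preserved by a time change if the processes are constant on the intervals that it skips (Jacod, 1979, Chapter X).

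(a) The sum $\sum_nW^n$ has quadratic variation $U$, and $\sum_nJ^n$ is a jump measure with compensator $dU_t\,\bar\nu(dh)$. Neither moves while $U$ is constant. Read both at the dates $T_u=\inf\{t:U_t>u\}$, in the filtration $\G_u=\F_{T_u}$. If $U_\infty<\infty$, continue them beyond $U_\infty$ with the increments of an independent copy of $(W,J)$, and add that copy to the filtration. By the two facts, the resulting pair has the reference law, and the likelihood at date $t$ is $L^\theta_{U_t}$. Since $\{U_t\le u\}=\{t\le T_u\}$, $U_t$ is a stopping time and $\F_t\subseteq\G_{U_t}$.

(b) The function $A$ is continuous and strictly increasing on $[0,\zeta[$ and infinite beyond $\zeta$. So $U$ is continuous, and a change of variables gives $dU_t=v(U_t)\,dt$. It remains to split $(W,J)$ among the arms.

Choose a predictable probability vector $(p_0,\dots,p_N)$ with $p_n=k_n/v$ for almost all $u<\zeta$. Adjoin independent Wiener processes $Y^0,\dots,Y^N$ and put
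\[
d\check W^n=p_n\,dW+\sqrt{p_n}\,dY^n-p_n\sum_{j=0}^N\sqrt{p_j}\,dY^j .
\]
Then $\sum_n\check W^n=W$ and $d\langle\check W^n,\check W^j\rangle=\ind\{n=j\}\,p_n\,du$. Using independent uniform marks, assign each atom of $J$ at time $u$ to arm $n$ with probability $p_n(u)$. The resulting measures $\check J^n$ sum to $J$, have no common jump times, and have compensators $p_n\,du\,\bar\nu(dh)$. As $\int_0^{U_t}p_n\,du=\int_0^tk_n(U_{t'})\,dt'$, reading $(\check W^n,\check J^n)$ and the filtration at the times $U_t$ gives the required play. \qed

\subsubsection*{Proof of Proposition \ref{p:trans}}

By Proposition \ref{p:main}(a), we may assume that $\kappa$ is pointwise Nash. Let $u\delta(u)\le M$ and fix a player $n$.

\medskip\noindent\emph{Sufficiency.}
Assume \eqref{e:T} and take any deviation. Both $U_T$ and $\hat U_T$ lie in $[k_0T,\vb T]$, so \eqref{e:c} gives $B(T)\le(M/k_0)\ln(\vb/k_0)$. If $\E\int_0^\infty e\,du=\infty$, the upper bound in \eqref{e:dec} therefore tends to $-\infty$. Suppose that this expectation is finite. We show that $B(T)\to0$.

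Write $\tau=\hat U_T$ and $Z_u=\int_0^u(\kappa_n-\hat k)^+dw$. Since $A(U_T)=T=\hat A(\tau)$ and $A$ has slope at least $1/\vb$, equation \eqref{e:delay} gives $(U_T-\tau)^+\le\vb k_0^{-2}Z_\tau$. This bound is $\G_\tau$-measurable. By \eqref{e:c} and optional sampling,
\[
B(T)\le\frac1{k_0}\int_0^\infty\E\big[\phi_{\tau+y}\ind\{y\le\vb k_0^{-2}Z_\tau\}\big]\,dy\le\frac{\vb}{k_0^3}\,\E[\phi_\tau Z_\tau].
\]
Fix $0<\eps<k_0$ and split the integral $Z_\tau$ at $\eps T$. Optional sampling yields
\[
\E[\phi_\tau Z_\tau]\le\eps T\delta(k_0T)+\E\int_{\eps T}^{\vb T}\phi\,(\kappa_n-\hat k)^+dw.
\]
Where $D_n>\eta\phi$, the last integrand is at most $\vb^2e/\eta$. Elsewhere it is at most $\kappa_n\phi$. Thus
\[
\E[\phi_\tau Z_\tau]\le\frac{\eps M}{k_0}+\frac{\vb^2}\eta\,\E\int_{\eps T}^\infty e\,dw+\E\int_{\eps T}^{\vb T}\kappa_n\phi\,\ind\{D_n\le\eta\phi\}\,dw .
\]
The interval $[\eps T,\vb T]$ is covered by a number of intervals $[u,2u]$ that does not depend on $T$. Letting first $T\to\infty$, then $\eta\downarrow0$ and finally $\eps\downarrow0$ shows that $B(T)\to0$.

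\medskip\noindent\emph{Necessity.}
The expression in \eqref{e:T} is monotone in $\eta$. Suppose that its limit exceeds some $\ell>0$. Fix $\eps>0$ and put $\eta_j=\eps2^{-j}$ for $j\ge1$. Choose $u_j>0$ with $u_{j+1}>2u_j$ such that the expectation in \eqref{e:T} is at least $\ell$ for $(\eta,u)=(\eta_j,u_j)$. Let the player choose 0 when $u\in[u_j,2u_j]$ and $D_n\le\eta_j\phi$, and follow $\kappa_n$ otherwise. Then
\begin{equation}\label{e:cheap}
\E\int_0^\infty e\,du\le k_0^{-2}\sum_j\eta_j\,u_j\delta(u_j)\le\eps M/k_0^2.
\end{equation}

Fix $j$, and now let $Z_u=\int_{u_j}^u(\kappa_n-\hat k)\,dw$ for $u\in[u_j,2u_j]$. The information time $u$ contributes to $B(T)$ when $A(u)\le T<\hat A(u)$. All such horizons lie in $\mathcal T_j=[u_j/\vb,\,2u_j/k_0]$. Fubini's theorem, \eqref{e:c}, \eqref{e:delay} and $dZ_u\le du$ give
\[
\int_{\mathcal T_j}B(T)\,dT\ge\E\int_{u_j}^{2u_j}c_n\,(\hat A-A)\,du\ge\vb^{-3}\,\E\int_{u_j}^{2u_j}\phi\,Z\,dZ .
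\]
By construction, $\E\int\phi\,dZ\ge\ell$. With the stopping times $\tau_y=\inf\{u:Z_u>y\}\wedge2u_j$, we also have, for any $z>0$,
\[
\E\int\phi\,\ind\{Z\le z\}\,dZ\le\int_0^z\E\,\phi_{\tau_y}\,dy\le z\,\delta(u_j)\le zM/u_j .
\]
Hence $\E\int\phi\,Z\,dZ\ge z(\ell-zM/u_j)$, which equals $\ell^2u_j/(4M)$ for $z=\ell u_j/(2M)$. As $\mathcal T_j$ is shorter than $2u_j/k_0$, it contains a horizon $T_j$ with
\[
B(T_j)\ge\frac{k_0\ell^2}{8M\vb^3}.
\]
This bound depends on neither $j$ nor $\eps$, and it exceeds the bound in \eqref{e:cheap} for small $\eps$. Since $T_j\to\infty$ and \eqref{e:dec} holds with equality, \eqref{e:cu} fails. \qed

\subsubsection*{Asymptotics for Brownian and Poisson Payoffs}

In the setting of Section \ref{s:BP}, take the law of payoffs at $\mu=s$ as the reference law, and let $z_u=(X_u-su)/(\varsigma\sqrt u)$. The unnormalized quantities $\tilde a_u$ and $\tilde b_u$ are deterministic functions of $z_u$. The first is increasing and the second decreasing. The next lemma is an application of Laplace's method.

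\begin{lemma}\label{l:limit}
As $u\to\infty$, the measures $u^{1-\alpha/2}\,\E[\phi_u\ind\{I(\Pi_u)\in\cdot\}]$ converge weakly to a finite measure $Q$ on $[0,\infty]$. This measure has no atoms in $[0,\infty[$ and charges every nonempty open interval. For $\alpha=0$, its total mass is $\varsigma^2q_0/2$.
\end{lemma}

\begin{proof}
Let $l_u(y,z)$ be the log-likelihood of $\mu=s+\varsigma y/\sqrt u$ when $z_u=z$. It equals $yz-y^2/2$ for Brownian payoffs, and
\[
(su+z\sqrt{su})\ln\big(1+y/\sqrt{su}\big)-y\sqrt{su}
\]
for Poisson payoffs. In both cases it is concave in $y$, vanishes at $y=0$, and converges locally uniformly to $yz-y^2/2$.

Given $z_0>0$, put $y_0=2z_0+4$. For large $u$ and $|z|\le z_0$, we have $l_u(\pm y_0,z)\le-y_0$. Concavity then gives $l_u(y,z)\le-|y|$ for all $|y|\ge y_0$. So states with $|\mu-s|\ge\eps$ contribute at most $e^{-\eps\sqrt u/\varsigma}[a(\pi)+b(\pi)]$ to $\tilde a_u+\tilde b_u$, and dominated convergence applies to the states near $s$. With $C=q_0\varsigma^{2-\alpha}$ and $\psi(z)=\int_0^\infty y^{1-\alpha}e^{yz-y^2/2}dy$, we obtain
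\begin{equation}\label{e:laplace}
u^{1-\alpha/2}\,\tilde a_u(z)\to C\psi(z),\qquad u^{1-\alpha/2}\,\tilde b_u(z)\to C\psi(-z),
\end{equation}
locally uniformly in $z$. By monotonicity in $z$, moreover, for large $u$ and all $z$,
\begin{equation}\label{e:unif}
\tilde\phi_u(z)\le\max\{\tilde a_u(0),\tilde b_u(0)\}\le2C\psi(0)\,u^{\alpha/2-1}.
\end{equation}

Under $\Pb$, $z_u$ converges in law to a standard normal variable $Y$. For bounded continuous $F$, \eqref{e:laplace} and \eqref{e:unif} therefore imply
\[
u^{1-\alpha/2}\,\Eb\big[\tilde\phi_u\,F(\tilde a_u/\tilde b_u)\big]\to C\,\Eb\big[\psi(-|Y|)\,F\big(\psi(Y)/\psi(-Y)\big)\big].
\]
The map $z\mapsto\psi(z)/\psi(-z)$ is an increasing homeomorphism from $\R$ onto $]0,\infty[$. The incentive $I\in[0,\infty]$ is a continuous function of $a/b$, strictly increasing where it is finite. This proves the convergence and the stated properties of $Q$. For $\alpha=0$, Fubini's theorem gives the total mass $2C\int_0^\infty y\,\Pb(Y>y)\,dy=C/2$.
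\end{proof}

\begin{lemma}\label{l:gain}
There is an $\eps_0>0$ such that, for all large $u$, every deviation with $\hat k\le\kappa_n$ from a pointwise Nash profile satisfies
\[
B(2u/k_0)\ge\eps_0\,\E\int_u^{2u}(\kappa_n-\hat k)\,\phi\,\ind\{k_0<I<k_0+N\}\,dw .
\]
\end{lemma}

\begin{proof}
Put $T=2u/k_0$ and $w'=\vb T$, so that $2u\le\hat U_T\le U_T\le w'$. As $A$ has slope at most $1/k_0$, we have $U_T-\hat U_T\ge k_0[\hat A(\hat U_T)-A(\hat U_T)]$. By \eqref{e:c}, the supermartingale property and \eqref{e:delay},
\[
B(T)\ge\frac1\vb\,\E\big[\phi_{w'}(U_T-\hat U_T)\big]\ge\frac{k_0}{\vb^3}\,\E\int_u^{2u}(\kappa_n-\hat k)\,\E[\phi_{w'}\,|\,\G_w]\,dw.
\]
It remains to bound the ratio $\E[\phi_{w'}|\G_w]/\phi_w=\Eb[\tilde\phi_{w'}|\G_w]/\tilde\phi_w$ away from zero on the event $\{k_0<I(\Pi_w)<k_0+N\}$.

On this event, $a/b$ lies in a fixed compact subset of $]0,1[$. By \eqref{e:laplace} and monotonicity, there is thus a constant $z_0$ such that $|z_w|\le z_0$ for large $w$. Under $\Pb$, the variable $z_{w'}-\sqrt{w/w'}\,z_w$ is independent of $\G_w$, with mean zero and variance at most one. By Chebyshev's inequality, $|z_{w'}|\le z_0+2$ with conditional probability at least $3/4$. In that case, \eqref{e:laplace} gives $\tilde\phi_{w'}\ge\frac12C\psi(-z_0-2)(w')^{\alpha/2-1}$ for large $u$. Together with \eqref{e:unif} and $w'/w\le2\vb/k_0$, this is the required bound.
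\end{proof}

\subsubsection*{Proof of Proposition \ref{p:tri}}

By Lemma \ref{l:limit}, $u^{1-\alpha/2}\delta(u)$ has a positive finite limit. Part (a) follows from Corollary \ref{c:all}, and the first sentence of (b) from Lemma \ref{l:risk}(c). Note that $a$ and $b$ are positive at all posteriors.

\medskip\noindent\emph{The equilibria for $\alpha=0$.}
By Proposition \ref{p:trans}, we must show that a pointwise Nash profile satisfies \eqref{e:T} for all $n$ if and only if it satisfies \eqref{e:pure}. Let $V_\eta$ be the set of beliefs at which $I-k_0$ is within $\eta$ of $\{0,\dots,N-1\}$. By Lemma \ref{l:limit},
\begin{equation}\label{e:V}
\lim_{\eta\downarrow0}\ \limsup_{u\to\infty}\ \E\int_u^{2u}\phi\,\ind_{V_\eta}\,dw=0.
\end{equation}

Consider a static equilibrium in $\{0,1\}^N$ with $\kappa_n=1$ and $D_n\le\eta\phi$, where $\eta\le1/2$. Then $a<b$, since otherwise $D_n\ge\phi$. So $\phi=a$ and $D_n=a(1-x_n/I)$, which gives $0\le I-x_n\le2\eta\vb$. The belief thus lies in $V_{2\eta\vb}$. Hence \eqref{e:pure} and \eqref{e:V} imply \eqref{e:T}.

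Conversely, consider a static equilibrium outside $\{0,1\}^N$ at a belief outside $V_\eta$. By \eqref{e:mixed}, some player has $D_n=0$ and $\kappa_n\ge\eta/N$. If \eqref{e:T} holds for all players, such beliefs therefore contribute nothing to the limit in \eqref{e:pure}. Letting $\eta\downarrow0$ and using \eqref{e:V} proves \eqref{e:pure}.

\medskip\noindent\emph{Symmetric profiles for $\alpha=0$.}
Let $N\ge2$, and suppose that no deviation overtakes the symmetric profile $\kappa$. Let $c^*=\min\{a/x_n,\,b/(x_n+1)\}\le\phi/k_0$. This is the regret per unit of information of the static best reply $k^*$, and $c^*\le c_n$. The deviation that always uses $k^*$ satisfies
\[
R_n(T)-\hat R_n(T)\ge\E\int_0^{k_0T}(c_n-c^*)\,du-\frac1{k_0}\int_{k_0T}^{\vb T}\delta(u)\,du.
\]
The last term is bounded, so $\E\int_0^\infty(c_n-c^*)\,du$ must be finite. For any $h$, optional sampling then gives
\[
R_n(T+h)-R_n(T)\le\E\int_{k_0T}^\infty(c_n-c^*)\,du+\frac{\vb h}{k_0}\,\delta(k_0T)\to0.
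\]
If $\kappa$ were not pointwise Nash, the deviation in \eqref{e:temp} would therefore overtake it. So all players use $\kappa^\dagger$ outside a negligible set.

Now let player $n$ choose 0 whenever $k_0<I<k_0+N-1$, and follow $\kappa_n$ otherwise. As $D_n=0$ at these beliefs, $e=0$ and $R_n(T)-\hat R_n(T)=B(T)$. By Lemmas \ref{l:limit} and \ref{l:gain},
\[
\liminf_{T\to\infty}B(T)\ge\eps_0\ln2\int_{]k_0,\,k_0+N-1[}\frac{y-k_0}{N-1}\,Q(dy)>0.
\]
This deviation overtakes $\kappa$, a contradiction.

\medskip\noindent\emph{Nonexistence for $\alpha>0$.}
By Proposition \ref{p:main}(a), it suffices to consider a pointwise Nash profile. Choose $\eta\in\,]0,1[$ with $\eta k_0^{-3}\le\eps_0/4$. Put $S=\{k_0<I<k_0+\eta\}$ and
\[
m_n(u)=\E\int_u^{2u}\kappa_n\,\phi\,\ind_S\,dw .
\]
Every static equilibrium on $S$ has $\sum_n\kappa_n\ge I-k_0$. By Lemma \ref{l:limit}, $\sum_nm_n(u)$ thus grows at least like $u^{\alpha/2}$. So there are a player $n$ and large times $u_j$ with $u_{j+1}>2u_j\vb/k_0$ and $m_n(u_{j+1})\ge2m_n(u_j)>0$.

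Let this player choose 0 when the belief is in $S$ and information time is in one of the intervals $[u_j,2u_j]$, and follow $\kappa_n$ otherwise. On $S$, we have $D_n\le a(I-k_0)/I\le\eta\phi/k_0$. The $j$th interval therefore contributes at most $\eta k_0^{-3}m_n(u_j)\le\eps_0m_n(u_j)/4$ to $\E\int e\,du$.

By the date $T_j=2u_j/k_0$, only the first $j$ intervals can have been reached, and together they contribute at most $\eps_0m_n(u_j)/2$. Lemma \ref{l:gain} gives $B(T_j)\ge\eps_0m_n(u_j)$. As \eqref{e:dec} holds with equality,
\[
R_n(T_j)-\hat R_n(T_j)\ge\eps_0\,m_n(u_j)/2\to\infty,
\]
so \eqref{e:cu} fails. \qed

\section*{References}

\bib {\sc Bolton, P. and C. Harris} (1999): ``Strategic Experimentation,'' {\it Econometrica}, {\bf 67}, 349--374.

\bib {\sc Bolton, P. and C. Harris} (2000): ``Strategic Experimentation: the Undiscounted Case,'' in P.J. Hammond and G.D. Myles (eds.), {\it Incentives, Organizations and Public Economics}, pp.~53--68, Oxford: Oxford University Press.

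\bib {\sc Brock, W.A.} (1970): ``On Existence of Weakly Maximal Programmes in a Multi-Sector Economy,'' {\it Review of Economic Studies}, {\bf 37}, 275--280.

\bib {\sc Ekstr\"om, E. and I. Karatzas} (2021): ``A Sequential Estimation Problem with Control and Discretionary Stopping,'' arXiv:2110.14366.

\bib {\sc Ethier, S.N. and T.G. Kurtz} (1986): {\it Markov Processes: Characterization and Convergence}. New York: Wiley.

\bib {\sc Gale, D.} (1967): ``On Optimal Development in a Multi-Sector Economy,'' {\it Review of Economic Studies}, {\bf 34}, 1--18.

\bib {\sc Halkin, H.} (1974): ``Necessary Conditions for Optimal Control Problems with Infinite Horizons,'' {\it Econometrica}, {\bf 42}, 267--272.

\bib {\sc H\"orner, J., N. Klein and S. Rady} (2022): ``Overcoming Free-Riding in Bandit Games,'' {\it Review of Economic Studies}, {\bf 89}, 1948--1992.

\bib {\sc Ikeda, N. and S. Watanabe} (1989): {\it Stochastic Differential Equations and Diffusion Processes} (2nd edition). Amsterdam: North-Holland.

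\bib {\sc Jacod, J.} (1979): {\it Calcul stochastique et probl\`emes de martingales}. Berlin: Springer.

\bib {\sc Jacod, J. and A.N. Shiryaev} (2003): {\it Limit Theorems for Stochastic Processes} (2nd edition). Berlin: Springer.

\bib {\sc Jagadeesan, M., M.I. Jordan and N. Haghtalab} (2022): ``Competition, Alignment, and Equilibria in Digital Marketplaces,'' arXiv:2208.14423.

\bib {\sc Keller, G. and S. Rady} (2020): ``Undiscounted Bandit Games,'' {\it Games and Economic Behavior}, {\bf 124}, 43--61; arXiv:1909.13323.

\bib {\sc Keller, G., S. Rady and M. Cripps} (2005): ``Strategic Experimentation with Exponential Bandits,'' {\it Econometrica}, {\bf 73}, 39--68.

\bib {\sc Lai, T.L.} (1987): ``Adaptive Treatment Allocation and the Multi-Armed Bandit Problem,'' {\it Annals of Statistics}, {\bf 15}, 1091--1114.

\bib {\sc Moscarini, G. and L. Smith} (2001): ``The Optimal Level of Experimentation,'' {\it Econometrica}, {\bf 69}, 1629--1644.

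\bib {\sc Stricker, C. and M. Yor} (1978): ``Calcul stochastique d\'ependant d'un param\`etre,'' {\it Zeitschrift f\"ur Wahrscheinlichkeitstheorie und verwandte Gebiete}, {\bf 45}, 109--133.

\end{document}
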